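\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\uu}{{\tt u}}
\newcommand{\vv}{{\tt v}}
\newcommand{\zz}{{\tt z}}
\newcommand{\ee}{\mathbf e}
\newcommand{\mm}{\mathbf m}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[The polynomial $g_{q^a-q^b-1,q}$]{The Polynomial $g_{q^a-q^b-1,q}$ over Extensions of Degree at Least Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be a power of a prime $p$, and define $g_{n,q}$ by $g_{n,q}({\tt x}^q-{\tt x})=\sum_{c\in\F_q}({\tt x}+c)^n$. Fernando, Hou and Lappano conjectured that for $e\ge3$ and $0<b<a<pe$, the polynomial $g_{q^a-q^b-1,q}$ can permute $\F_{q^e}$ only if $(a,b)=(2,1)$ or $a\equiv b\equiv0\pmod e$. For $p\ge7$ and $q\ge13$, we prove this whenever $0,a,b$ are pairwise at distance at least $133$ modulo $e$. For the same $q$ and every $e\ge3$, we show that it holds for all but $O(pe)$ of the $\binom{pe-1}2$ pairs $(a,b)$, with an absolute implied constant. The main tool is an algebra of transfer operators that computes the power sums in Hermite's criterion.
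\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and a power $q$ of $p$. For $n\ge0$, the sum $\sum_{c\in\F_q}({\tt x}+c)^n$ is invariant under translation by $\F_q$, and so equals $g_{n,q}({\tt x}^q-{\tt x})$ for a unique polynomial $g_{n,q}$. In the terminology of Hou \cite{Hou12}, the triple $(n,e;q)$ is {\em desirable} when $g_{n,q}$ is a permutation polynomial (PP) of $\F_{q^e}$. Fernando, Hou and Lappano \cite{FHL} found several classes of desirable triples with $n=q^a-q^b-1$, and predicted that for $e\ge3$ their list is complete.

\begin{conj}[{\cite[\S5]{FHL}}]\label{C}
For $e\ge3$ and $0<b<a<pe$, the triple $(q^a-q^b-1,e;q)$ is desirable exactly when either $(a,b)=(2,1)$ and $\gcd(q-2,q^e-1)=1$, or $a\equiv b\equiv0\pmod e$.
\end{conj}

Sufficiency is proved in \cite{FHL}. For $q=2$ the statement needs a correction, since $(a,b)=(3,2)$ gives $g_{3,2}={\tt x}+1$. We assume $q>2$ throughout. The two neighboring problems raised in \cite{FHL} have been solved: the case $e=2$ by Hou \cite{Hou14}, and the case $b=0$ by Chou and Hou \cite{CH}. We know of no earlier general result toward the necessity in Conjecture~\ref{C}.

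Our main result, Theorem~\ref{main}, says that for $p\ge7$ and $q\ge13$ there is no desirable triple in which $0,a,b$ are pairwise at distance at least $133$ modulo $e$. No relation between the sizes of $q$ and $e$ is required. For the same $q$ and all $e\ge 3$, Corollary~\ref{count} bounds the number of counterexamples by $O(pe)$, the square root of the order of the number of pairs $(a,b)$. We do not prove the whole conjecture; what is left is described at the end of the paper.

The paper runs as follows. Section~2 settles the case $e\mid b$, and gives necessary conditions that also apply to small $p$ and $e$. Section~3 shows that each nonzero class $(a,b)$ modulo $e$ has only $O(p)$ desirable lifts modulo $pe$. Both sections apply Hermite's criterion by extracting coefficients from multivariate polynomials, as Chou and Hou do. Section~4 expresses more general power sums through transfer operators, which are instances of the Cartier operator and of Dwork's operator $\psi$ \cite{Dw}. The key point is that the algebra they generate contains explicit operators of rank one, given by words whose length does not depend on $q$. Section~5 proves the main theorem.

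As for notation, $e\ge3$, $g=g_{q^a-q^b-1,q}$, and $\|j\|$ is the distance from $j$ to $e\mathbb Z$. Put $\Sigma_k=\sum_{x\in\F_{q^e}^*}g(x)^k$. Since $g(0)=0$, if $g$ is a PP of $\F_{q^e}$, then $\Sigma_k=0$ for $0<k<q^e-1$. If $F$ is a polynomial over $\F_q$ in $N$ variables and $\deg F\le N(q-1)$, its {\em top coefficient} $[F]$ is the coefficient of the product of the $(q-1)$st powers of the variables. We have $\sum_{\F_q^N}F=(-1)^N[F]$, so $[F]$ may be computed in any linear coordinates.

\section{Exponents with Digits $0$ and $q-1$}

Let $x_j$, $j\in\mathbb Z$, be variables with $x_{j+e}=x_j$. Define $t_0=0$, $t_{j+1}=t_j+x_j$ and $w=t_e$. Then $t_{j+e}=t_j+w$ and $t_{j+pe}=t_j$. Put
\[
\xi_i=(u_i,v_i;u_i',v_i')=(t_i-t_{i+a},\ t_{i+b}-t_{i+a};\ t_{i+1}-t_{i+a},\ t_{i+b+1}-t_{i+a}).
\]
When $x_j=x^{q^j}$ with $x\in\F_{q^e}^*$, the formula for $g$ in \cite[(5.2)]{FHL} reads
\begin{equation}\label{g}
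g(x)^{q^i}=\frac{v_i(v_i-u_i)^{q-1}-v_i'}{x_ix_{i+b}},\qquad (v_i-u_i)^q=v_i'-u_i'.
\end{equation}
Let $\mu$ be a monomial in $x_0,\dots,x_{e-1}$ whose exponents are at most $q-1$, and are neither all $0$ nor all $q-1$. For a monomial $\mu'$, the sum of $\mu'/\mu$ over $\F_{q^e}^*$ is $-1$ if $\mu'$ arises from $\mu$ by a sequence of {\em borrows} $x_j\to x_{j-1}^q$, and is $0$ otherwise. Each borrow raises the degree by $q-1$.

\begin{thm}\label{div}
Let $0<b<a<pe$. If $e\mid b$ and $e\nmid a$, then $g$ is not a PP of $\F_{q^e}$.
\end{thm}

\begin{proof}
Let $a\equiv a_0\pmod e$, $0<a_0<e$, and $L=x_1+\dots+x_{a_0-1}$. By \eqref{g}, $g(x)=-1/x$ if $w\ne0$, and $g(x)=L/x^2$ if $w=0$. Hence
\[
g(x)^{q-1}=\frac{w^{q-1}}{x_0^{q-1}}+\frac{(1-w^{q-1})L^{q-1}}{x_0^{q-2}x_1}.
\]
The first term sums to $-1$. The second numerator contains none of $x_0^{q-2}x_1$, $x_0^{2q-2}$, $x_{-1}^qx_0^{q-3}x_1$, because $L$ involves neither $x_0$ nor $x_{-1}$. So $\Sigma_{q-1}=-1$.
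\end{proof}

From now on $e\nmid b$, and $a,b$ are regarded modulo $pe$. Replacing $(a,b)$ with $(a-b,-b)$ multiplies $n$ by a power of $q$ modulo $q^{pe}-1$, which preserves desirability \cite[Proposition 2.4]{Hou12}. We may therefore write
\[
a=\alpha e+a_0,\quad b=\beta e+b_0,\quad 0<b_0<a_0\le e,
\]
and we set $\tau=\alpha-\beta$ and $\nu=-1-\alpha$ in $\F_p$. Note that $\beta+\tau+\nu=-1$. If all variables except $x_0,x_b$ are zero, then in the coordinates $w$ and $s=x_0+\nu w$,
\begin{equation}\label{one}
\xi_0=(\nu w,\ s+\beta w;\ s,\ -\tau w).
\end{equation}
For a matrix $A=(A_{ij})_{1\le i,j\le q-1}$, define a form of degree $2q-2$ by
\[
\langle A\rangle(u,v;u',v')=\sum_{i,j}A_{ij}\,u^{q-j}v^j\,u'^{\,i-1}v'^{\,q-1-i}.
\]
The identity matrix is written $1$. For $I\subset\{0,\dots,e-1\}$, let $J=I\cup(I+b)\subset\mathbb Z/e\mathbb Z$.

\begin{lem}\label{full}
Assume $0<|J|=2|I|<e$, and let $k=(q-1)\sum_{i\in I}q^i$. Then $\Sigma_k=-\bigl[\prod_{i\in I}\langle1\rangle(\xi_i)\bigr]$, where $x_j=0$ for $j\notin J$.
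\end{lem}

\begin{proof}
Put $B=v-u$ and $B'=v'-u'$. The $(q-1)$st power of the numerator in \eqref{g} has the same values as $v'^{\,q-1}+F$, where $F=\sum_{j=1}^{q-1}v^jv'^{\,q-1-j}B^{q-j}B'^{\,j-1}$. Since $\deg F=2q-2$, no borrow is possible, and $\Sigma_k=-[\prod_iF(\xi_i)]$. As polynomials,
\[
B'F=B\bigl((uv'-vu')^{q-1}-(v'B)^{q-1}\bigr)=B'\langle1\rangle-v^q(v'^{\,q-1}-u'^{\,q-1}).
\]
Thus $F\equiv\langle1\rangle\pmod{v^q}$. A multiple of $v_i^q$ has top coefficient $0$.
\end{proof}

The coefficient of $s^{q-1}$ in $\langle1\rangle(\nu,s+\beta;s,-\tau)$ is
\begin{equation}\label{Phi}
\Phi(\beta,\tau,\nu)=\sum_{1\le l\le q/2}\binom{q-l}l\beta^{q-2l}\nu^l(-\tau)^{l-1}.
\end{equation}

\begin{thm}\label{split}
Assume that $g$ is a PP of $\F_{q^e}$.
\begin{itemize}
\item[(i)] If $\beta\nu\ne0$, then ${\tt x}^2-\beta{\tt x}+\tau\nu$ has two distinct roots in $\F_q^*$.
\item[(ii)] If $q$ is odd, $e\ge5$ and $a_0\le e/2$, then $\beta\tau=0$.
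\end{itemize}
\end{thm}

\begin{proof}
(i) Lemma~\ref{full} with $I=\{0\}$ gives $\Phi(\beta,\tau,\nu)=0$. Since $\Phi(\beta,0,\nu)=-\beta^{q-2}\nu$, we have $\tau\ne0$. If $r_1,r_2$ are the roots, then
\[
\sum_{j=0}^qr_1^jr_2^{q-j}=\sum_{0\le l\le q/2}\binom{q-l}l\beta^{q-2l}(-\tau\nu)^l=\beta-\tau\Phi=\beta.
\]
The left side is $0$ if the roots are not in $\F_q$, and is $r_1\ne\beta$ if $r_1=r_2$.

(ii) Take $I=\{0,a_0\}$ and $z=x_0+x_b$. In the coordinates $w,z,u_0',u_{a_0}'$, the top coefficient in Lemma~\ref{full} is the coefficient of $(wz)^{q-1}$ in
\[
\Phi(\beta w,\tau w,-\alpha w-z)\,\Phi(\beta w,\tau w,-\alpha w-w+z).
\]
Only $l=(q-1)/2$ contributes in each factor, so $\Sigma_k=\pm\beta^2\tau^{q-3}/4$.
\end{proof}

\section{The Exponent $2(q-1)$}

\begin{lem}\label{cartier}
Let $K\supset\F_q$ be a field, $t\in\F_q$, and $F,G\in K(\zz)$. Assume that $\deg F\le q^m-2$ and that the finite poles of $F$ lie in $K$ and have order at most $q^m$. Then
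\[
\Res_{\zz=t}F(\zz)G(\zz^{q^m})=\sum_{r\in K}\Res_{\zz=r}F\cdot\Res_{\zz=t}\frac{G(\zz)}{\zz-r^{q^m}}.
\]
\end{lem}

\begin{proof}
Only the terms $(\zz-t)^l$ of $F$ with $l\equiv-1\pmod{q^m}$ matter. Expand $F$ in partial fractions and write $(\zz-r)^{-j}=(\zz-r)^{q^m-j}/(\zz^{q^m}-r^{q^m})$. Such terms come only from $j=1$, where they add up to $(\zz-t)^{q^m-1}/(\zz^{q^m}-r^{q^m})$.
\end{proof}

\begin{thm}\label{few}
There is an absolute constant $C$ with the following property. In each class $(a,b)\not\equiv(0,0)\pmod e$, at most $Cp$ pairs with $0<b<a<pe$ give a PP of $\F_{q^e}$.
\end{thm}

\begin{proof}
By Theorem~\ref{div}, we may fix $a_0,b_0$ as above and count $(\beta,\tau)\in\F_p^2$. We may assume that $p$ is large, and discard boundedly many lines. By Theorem~\ref{split}, we may assume that $\Delta=\beta^2-4\tau\nu$ is a nonzero square in $\F_q$. It suffices to show that $\Sigma_{2(q-1)}$ is then the value of a nonzero element of $\mathbb Q(\beta,\tau)$, taken from a finite list independent of $q$ and $e$.

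$1^\circ$ Put $B=v_0-u_0$, $B'=v_1-u_1$, $N_i=u_ix_{i+b}-v_ix_i$ and $\mu=(x_0x_b)^{q-2}x_1x_{b+1}$. By \eqref{g},
\[
\mu\,g(x)^{2(q-1)}=\sum_{j=0}^{q-2}c_jB^{(q-1)j}(v_1B'^{\,q-1}-v_1'),\qquad c_j=\binom{q-2}jv_0^j(-v_0')^{q-2-j}.
\]
For $j\ge2$, the $j$th term has the same values as $c_jB^{q-j}B'^{\,j-2}N_1$, which has the degree of $\mu$. The sum of these expressions over all $j\ge0$ is $W=B^2N_0^{q-2}N_1/B'^2$. Expand in iterated Laurent series, treating $x_b$ and $x_0$ last. Then $-\Sigma_{2(q-1)}$ is the coefficient of $\mu$ in $W$, plus corrections from $j=0,1$ involving at most one borrow.

The corrections involve at most six variables. They are boundedly many iterated residues of functions $G^qF$, where $F,G$ are products of bounded integer powers of linear forms. Each form is an integral form plus a multiple of $w$ whose coefficient is linear in $\beta,\tau$, and only finitely many such data occur. Apply Lemma~\ref{cartier} to one variable at a time. Each step produces a sum of functions $G^qF$ with linear denominators, by partial fraction expansions that do not involve $q$. So the corrections are given by an element of $\mathbb Q(\beta,\tau)$ whose denominator is a product of minors of the coefficient matrix of the forms. These minors have degree at most $1$ in $\beta,\tau$. In particular, there is no pole along the irreducible conic $\Delta=0$.

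$2^\circ$ In $W$, first extract the required powers of the variables other than $X=x_0$ and $Y=x_b$, and then set $X+Y=1$. Now $B=\beta+X$, $B'=\beta+Y$, and $N_0=\tau-(\beta+2\tau)Y-Y^2$ has discriminant $\Delta$ and roots $Y_\pm\in\F_q$. By Lemma~\ref{cartier}, the coefficient of $\mu$ is
\begin{equation}\label{pole}
\Res_{Y=0}\Bigl(\frac{N_0}{XY}\Bigr)^q\frac h{N_0^3}=-\tau\sum_{r\in\{Y_+,Y_-,-\beta\}}\frac1r\Res_{Y=r}\frac h{N_0^3}.
\end{equation}
Here $h\in\mathbb Z[\beta,\tau,Y,1/B']$ comes from differentiating $B^2N_1/(B'N_0)^2$, and
\[
h\equiv-2XY(B/B')^2\,\bigl(u_1\partial_1N_0-v_1\partial_{b+1}N_0\bigr)\pmod{N_0},\qquad \partial_j=\partial/\partial x_j.
\]
The first term in the last bracket is omitted if $b_0=1$, and the second if $b_0=e-1$.

Parametrize $\Delta=0$ by the double root $Y$, so that $(\beta,\tau,\nu)=-(2XY,Y^2,X^2)$. There $(u_1,v_1)$ is $(XY,Y^2)$ if $a_0<e$, and $(-X^2,Y^2-X)$ if $a_0=e$. Also $\partial_jN_0$ is $-XY$, $X^2$ or $Y^2$, according as $0<j<b_0$, $b_0<j<a_0$ or $a_0\le j<e$. At $X=Y=1/2$, the terms present in the bracket are nonzero and have the same sign. So $h\ne0$ at the double root for a generic point of the conic. Consequently the residues at $Y_\pm$ have poles of order exactly $5$ in $\sqrt\Delta$. Their sum and the residue at $-\beta$ are regular, and $1/Y_+-1/Y_-$ vanishes to order $1$. Hence \eqref{pole} has a pole along $\Delta=0$, which the corrections cannot cancel.
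\end{proof}

\section{Transfer Operators}

\subsection{A formula for the power sums}

Let $G(\uu,\vv,y)=\sum_{c\in\F_q}\frac{y-c}{(\uu-c)(\vv-c)}$. Then $g(z^q-z)=G(z,z^{q^b},z^{q^a})$ for $z\notin\F_q$, and
\[
G(\uu,\vv,0)=\frac\sigma\pi,\qquad \sigma=\frac{\vv^{q-1}-\uu^{q-1}}{\vv-\uu},\quad \pi=(1-\uu^{q-1})(1-\vv^{q-1}).
\]
Let $K_k$ be the operator $(K_kf)(u',v')=\sum_{u,v}K_k(u,v;u',v')f(u,v)$ on functions on $\F_q^2$ whose kernel is
\[
K_k(u,v;u',v')=\Res_{\uu=u'}\Res_{\vv=v'}\frac{G(\uu,\vv,0)^k}{(\uu-u)(\vv-v)}.
\]

\begin{lem}\label{trace}
Assume that $0\in I$ and that the $3|I|$ integers $i,\,i+b,\,i+a$ $(i\in I)$ are pairwise at distance at least $m$ modulo $e$. Let $k=\sum_{i\in I}k_iq^i$ with $0<k_i\le q^m-q$. Then $0<k<q^e-1$ and
\[
\Sigma_k=-\sum_{(x_j)\in\F_q^J}\ \prod_{i\in I}K_{k_i}(\xi_i)\qquad(x_j=0\text{ for }j\notin J).
\]
\end{lem}

\begin{proof}
Put $R_F(s,t)=\Res_{\zz=t}F/(\zz-s)$. Suppose that $F\in\F_q(\zz)$ has all its finite poles in $\F_q$, and that their orders and $\deg F$ are at most $q^e-2$. For $w\in\F_q$, the residue theorem for $F/(\zz^{q^e}-\zz-w)$ gives
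\begin{equation}\label{res}
\sum_{z\notin\F_q,\ z^{q^e}=z+w}F(z)=-\sum_{t\in\F_q}R_F(t-w,t).
\end{equation}

As $w$ varies, $x=z^q-z$ runs over $\F_{q^e}^*$, the fibers being cosets of $\F_q$. The function $1-z^{(q-1)q^a}$ sums to $1$ on each fiber. So $\Sigma_k$ is the sum over $w$ and $z$ of
\[
(1-z^{(q-1)q^a})\prod_{i\in I}G(z^{q^i},z^{q^{i+b}},z^{q^{i+a}})^{k_i}.
\]
Using $z^{q^e}=z+w$, expand this into products $F=\prod_{j=0}^{e-1}F_j(z^{q^j})$. For $j\in J$, the factor $F_j$ is the reciprocal of a product of $k_i$ linear factors over $\F_q$. For $j\in I+a$, it is a polynomial of degree less than $q^m$. Otherwise $F_j=1$. By the spacing hypothesis, \eqref{res} applies, and Lemma~\ref{cartier} gives
\[
R_F(t_0,t_e)=\sum_{t_1,\dots,t_{e-1}\in\F_q}\ \prod_jR_{F_j}(t_j,t_{j+1}).
\]
For a polynomial $F_j$, the matrix $R_{F_j}$ is diagonal with entries $F_j(t)$. So the jumps $x_j=t_{j+1}-t_j$ vanish outside $J$. Extend the sequence by $t_{j+e}=t_j+w$ and reassemble the products. Since $G(\uu,\vv,y)=G(\uu-y,\vv-y,0)$ for $y\in\F_q$, the $i$th factor becomes $K_{k_i}(\xi_i)$. The remaining factor $1-t_a^{q-1}$ selects exactly one sequence with given jumps.
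\end{proof}

\subsection{The digits $1$, $q-2$ and $q-1$}

For the rest of the paper, $p\ge7$ and $q\ge13$. Thus $\sum_{i=1}^{q-1}i^n=0$ in $\F_p$ for $1\le n\le10$.

Identify functions on $\F_q^2$ with polynomials of degree less than $q$ in each of $\uu,\vv$, and let $M_d$ consist of those that are homogeneous of degree $d$. Let $\psi$ send $\uu^{qi}\vv^{qj}$ to $\uu^i\vv^j$ and kill the other monomials. For $0\le k<q$,
\[
K_{k+qk'}=K_{k'}K_k,\qquad K_kf=\psi(\sigma^k\pi^{q-1-k}f).
\]
The first identity follows from Lemma~\ref{cartier}. For the second, use $\sum_{u,v}\frac{f(u,v)}{(\uu-u)(\vv-v)}=\frac f{\uu\vv\pi}$, and note that $\Res_{\zz=t}\zz^{n-1}(1-\zz^{q-1})^{-q}$ is $t^{n/q}$ if $q\mid n$ and $0$ otherwise. In particular, $K_k$ shifts degrees by $-k$ modulo $q-1$. Put
\[
P=K_1,\qquad Q=K_{q-2},\qquad H=K_{q-1},\qquad M=M_{q-2}.
\]

For reasons of degree, $H$ kills $M_d$ unless $d=q-2$ or $2q-2$. It is the identity on $M$, since $(\vv-\uu)Hf=\psi\bigl((\vv^{q-1}-\uu^{q-1})^{q-1}(\vv-\uu)f\bigr)$.

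Expanding $\pi^{q-2}$ gives
\begin{equation}\label{P}
P\uu^i\vv^j=\sum_{n=i}^{i+q-2}(n+1)(n'+1)\uu^n\vv^{n'},\qquad n'=i+j+q-2-n,
\end{equation}
where an exponent $\ge q$ is to be lowered by $q-1$. In particular,
\begin{equation}\label{P2}
P\uu^i\vv^j=\begin{cases}
-\sum_{l=0}^{q-2}c_l\,\uu^l\vv^{q-2-l}&\text{if }i+j=q-1,\\[1mm]
(\uu\vv)^{q-2}-\sum_{l=0}^{q-3}c_l'\,\uu^l\vv^{q-3-l}&\text{if }i+j=q-2.
\end{cases}
\end{equation}
Here $(c_l)$ and $(c_l')$ are obtained from the sequences $(l(l+1))_{0\le l\le q-1}$ and $(l(l+2))_{0\le l\le q-2}$ by deleting the term with $l=i$.

Finally, $(\vv-\uu)Qf=\Psi((\vv-\uu)^2f)$, where $\Psi(F)=\psi((\vv^{q-1}-\uu^{q-1})^{q-2}\pi F)$. For $0\le i,j<q$,
\begin{equation}\label{Q}
\Psi(\uu^{i+qi'}\vv^{j+qj'})=\uu^{i+i'}\vv^{j+j'}\cdot\begin{cases}
i+1&\text{if }i+j=q-2,\\
-(2i+1)&\text{if }i+j=q-1,\\
i&\text{if }i+j=q,\\
0&\text{otherwise}.
\end{cases}
\end{equation}
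It follows that
\begin{equation}\label{Q2}
Q\uu^i\vv^j=i\,\uu^i\vv^{j+1}+j\,\uu^{i+1}\vv^j\qquad(i+j=q-2).
\end{equation}
The monomial $(\uu\vv)^{q-1}$ never occurs in $Pf$, $Qf$ or $Hf$. This follows from \eqref{P} and from $\deg Qf,\deg Hf\le q$.

Give $M$ the basis $\ee_i=\uu^{i-1}\vv^{q-1-i}$, $1\le i\le q-1$, and view its elements as functions of $i$. Let $\theta(i)=i$, let $\delta$ be the indicator function of $\{1,q-1\}$, and put
\[
\rho=\tfrac12(\theta^2+1)-\delta,\qquad \ell_n(f)=\sum_ii^{2n}f(i).
\]
For $o\in M$, the operator $f\mapsto\ell_n(f)\,o$ is written $o\ell_n$. Let $Z$ be multiplication by $\theta^2$, and let $\Omega$ be the matrix $\Omega_{ij}=i\operatorname{sgn}(i-j)$.

\begin{lem}\label{PQ}
The operators $PQ$ and $QP$ preserve $M$, and on $M$,
\[
PQ=2(\Omega-Z+\theta^2\ell_0),\qquad QP=4(Z+\rho\ell_0)-1.
\]
\end{lem}

\begin{proof}
Let $f=\uu^i\vv^{q-2-i}$. By \eqref{Q2} and \eqref{P2}, the coefficient of $\uu^l\vv^{q-2-l}$ in $PQf$ is $2l(l+1)$, $0$ or $2(l+1)(l+2)$, according as $l<i$, $l=i$ or $l>i$. This is the first formula.

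Put $\mm_l=\uu^l\vv^{q-1-l}$. Taking second differences in \eqref{P2},
\begin{multline*}
(\vv-\uu)^2Pf=(2i+1)\mm_{i+1}-(2i+3)\mm_i\\
-2\sum_{l=1}^{q-2}\mm_l-\mm_1-\mm_{q-2}+(\vv-\uu)^2(\uu\vv)^{q-2}.
\end{multline*}
By \eqref{Q}, $\Psi$ multiplies $\mm_l$ by $-(2l+1)$ and sends the last term to $\mm_1-\mm_{q-2}$. So
\[
(\vv-\uu)QPf=(2i+1)(2i+3)(\mm_i-\mm_{i+1})+2\sum_{l=1}^{q-2}(2l+1)\mm_l+4(\mm_1-\mm_{q-2}).
\]
Division by $\vv-\uu$ gives $QPf=(4(i+1)^2-1)f+4\rho$.
\end{proof}

Let $\mathcal A_n\subset\operatorname{End}M$ be the span of the products of at most $n$ factors $PQ$, $QP$.

\begin{lem}\label{alg}
Let $o$ be a linear combination of $1-\delta$, $\theta^2-1$ and $\theta^4-\theta^2$. Then $o\ell_0$, $o\ell_1$, $Z$ and $Z^2$ lie in $\mathcal A_7$. For every even polynomial $\iota$ of degree at most $6$, the matrix $(o(i)\iota(j))$ lies in $\mathcal A_9$.
\end{lem}

\begin{proof}
The formulas for sums of consecutive powers give
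\begin{gather*}
\Omega^2=Z\Omega-\Omega Z+Z,\qquad \ell_0\Omega=-\ell_1,\qquad \ell_1\Omega=-\tfrac12(\ell_1+\ell_2),\\
\Omega(1)=2\theta^2,\qquad \Omega(\theta^2)=\tfrac13(2\theta^4+\theta^2),\qquad \Omega(\delta)=-\delta,\qquad \ell_0(\rho)=-\tfrac52.
\end{gather*}
Put $\eta=\theta^2+\rho$. By Lemma~\ref{PQ}, $\mathcal A_1$ contains $D=PQ$, $T=Z+\rho\ell_0$ and $E=\Omega+\eta\ell_0$. Hence $\mathcal A_2$ contains
\begin{align*}
\Gamma=E^2-TE+ET-T&=\rho\ell_1+\bigl(\Omega(\eta+\rho)-\theta^2\eta-5\eta+\tfrac32\rho\bigr)\ell_0\\
&=\rho\,(\ell_1-\tfrac{13}2\ell_0)-\tfrac16\,\omega\ell_0,
\end{align*}
where $\omega=(\theta^2-1)(\theta^2+9)$.

Let $\ell=(\ell_0,\ell_1)^{\mathsf T}$. The vectors $\ell(\rho)=(-\frac52,-2)^{\mathsf T}$ and $\ell(\omega)=(9,0)^{\mathsf T}$ are independent. On the span of $\delta,1,\theta^2,\theta^4,\theta^6$ we have $\ell_2=\ell_1$, and therefore $\ell T=\bar T\ell$ and $\ell D=\bar D\ell$, where
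\[
\bar T=\begin{pmatrix}-5/2&1\\-2&1\end{pmatrix},\qquad \bar D=\begin{pmatrix}0&-4\\0&-4\end{pmatrix}.
\]
The matrices $1,\bar T,\bar D,\bar D\bar T$ span all $2\times2$ matrices. So the operators $\Gamma W\Gamma\in\mathcal A_6$, for $W=1,T,D,DT$, have the same span as $\rho\ell_0,\rho\ell_1,\omega\ell_0,\omega\ell_1$.

The vectors $\rho,T\rho,\omega$ have the same span as $1-\delta$, $\theta^2-1$, $\theta^4-\theta^2$. Thus $o\ell_0,o\ell_1\in\mathcal A_7$. Expanding $T$ and $T^2$ shows that $Z,Z^2\in\mathcal A_7$. The last claim follows from $(o\ell_n)T=o\ell_{n+1}+\ell_n(\rho)\,o\ell_0$.
\end{proof}

Below, $\doteq$ means equality up to terms of lower total degree.

\begin{lem}\label{ker}
For any combination $A$ of products of $PQ$ and $QP$, the kernel of $AH$ is $\langle A\rangle$ plus terms of degree less than $2q-2$. Moreover,
\begin{align*}
PHQ(0,v;u',v')&\doteq-6v^2(u'v')^{q-2},\\
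PPHQ(0,v;u',v')&\doteq-48v^2(u'v')^{q-3}(u'+v'),\\
H(u,v;u',0)&=-(1-v^{q-1})\,u\,u'^{\,q-2},\\
HQ(u,v;u',0)&=(1-v^{q-1})\,u^2u'^{\,q-2}.
\end{align*}
\end{lem}

\begin{proof}
A kernel is obtained by applying the operator to the indicator function $(1-(\uu-u)^{q-1})(1-(\vv-v)^{q-1})$. The coefficient of $\ee_j$ in this function is $\doteq u^{q-j}v^j$, and that of $(\uu\vv)^{q-1}$ is $1$. This gives the first claim.

The operator $HQ$ kills $(1-\uu^{q-1})\vv^j$ unless $j=q-3$, in which case \eqref{Q} gives the image $7\ee_2-\ee_1$. So $HQ(0,v;\cdot)=-v^2(7\ee_2-\ee_1)$. By \eqref{P2}, $P(7\ee_2-\ee_1)$ is $6(\uu\vv)^{q-2}$ plus a form of degree $q-3$ whose coefficients add up to $15$. By \eqref{P}, a second application of $P$ has leading form $(3\cdot6+2\cdot15)(\uu\vv)^{q-3}(\uu+\vv)$.

For the last two formulas, note that $H$ and $Q$ preserve divisibility by $\vv$. Among the powers of $\uu$, the operator $H$ kills all but $\uu^{q-2}$, and $HQ$ kills all but $\uu^{q-3}$. By \eqref{Q}, $Q\uu^{q-3}\equiv-\uu^{q-2}\pmod\vv$.
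\end{proof}

\section{The Case of Separated Residues}

\begin{thm}\label{main}
Let $p\ge7$ and $q\ge13$. If $\|a\|,\|b\|,\|a-b\|\ge133$, then $(q^a-q^b-1,e;q)$ is not desirable.
\end{thm}

Assume that $g$ is a PP of $\F_{q^e}$, and let $m=19$, so that $133=7m$. Let $I$ be as in Lemma~\ref{trace}. At each $i\in I$, place a linear combination $K^{(i)}$ of words in $P,Q,H$, each of length at most $m$ and containing $H$ exactly once. By Lemma~\ref{trace} and multilinearity,
\begin{equation}\label{zero}
\sum_{\F_q^J}\ \prod_{i\in I}K^{(i)}(\xi_i)=0.
\end{equation}
To {\em place a matrix} $A\in\mathcal A_9$ means to place $AH$. In each case below, the sum in \eqref{zero} is, up to sign, the top coefficient of a product of leading forms from Lemma~\ref{ker}. We reach a contradiction by making this coefficient nonzero.

\subsection{At most one of $\beta,\tau,\nu$ is zero}

Take $I=\{0\}$ and use \eqref{one}.

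\medskip
{\bf Case 1.} Assume $\beta\nu\ne0$. By Theorem~\ref{split}, $\zeta=4\tau\nu/\beta^2\ne0,1$. Placing $Z^j$, $j=1,2$, multiplies the $l$th term of \eqref{Phi} by $l^{2j}$. Let $h=(q-1)/2$. Since $\binom{q-l}l\equiv\frac124^l\binom hl\pmod p$ for $1\le l\le h$, we get $(\zeta\frac d{d\zeta})^{2j}(1-\zeta)^h=0$. With $r=\zeta/(1-\zeta)\ne0$, these equations are
\[
\tfrac12r+\tfrac34r^2=0,\qquad \tfrac12r+\tfrac{21}4r^2+\tfrac{45}4r^3+\tfrac{105}{16}r^4=0.
\]
The first gives $r=-2/3$. The left side of the second is then $-1/27\ne0$.

\medskip
{\bf Case 2.} Assume $\nu=0$ and $\beta\tau\ne0$. Placing $PHQ$ gives the top coefficient $12\beta\tau^{q-2}\ne0$.

\medskip
{\bf Case 3.} Assume $\beta=0$ and $\tau\nu\ne0$. Then $\kappa=-\tau/\nu\ne0,1$. Placing $A=(1-\delta)\ell_0$ gives $\sum_{j=2}^{q-2}\kappa^{j-1}=-1-\kappa^{-1}$, so $\kappa=-1$.

Now place $QAHP$, whose words have length at most $17$. By \eqref{P} and \eqref{P2}, $\ell_0(P1)=0$ and $\ell_0(P\mm_i)=i(i+1)$. By \eqref{Q2}, $Q(1-\delta)=2\mm_1+2\mm_{q-2}-\sum_{l=1}^{q-2}\mm_l$. The leading form of the kernel is this form in $(u',v')$, multiplied by $\sum_ii(i+1)u^{q-1-i}v^i$. The top coefficient is
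\[
-8-\sum_{i=1}^{q-2}(-1)^ii(i+1)=-\tfrac{15}2\ne0.
\]

\subsection{Two of $\beta,\tau,\nu$ are zero}

The residues $0,b,a$ modulo $pe$ now have the representatives
\[
0<b_0<a_0,\qquad a_0-e<0<b_0,\qquad b_0-e<a_0-e<0,
\]
when $\beta=\tau=0$, $\beta=\nu=0$, $\tau=\nu=0$, respectively. Let $l,l'$ be the first and second gaps between the representatives, and let $L=l+l'$. Then $l,l',e-L\ge7m$. Put $l_0=\min\{l,l'\}$ and $l_1=\max\{l,l'\}$. Call an integer {\em long} if it lies in $[l_1+m,L-m]$, and {\em short} if it lies in $[l_0+m,l_1-m]$.

We claim that $e=d_1+\dots+d_r$ for some $r\ge2$, where $d_2,\dots,d_r$ are long and $d_1$ is long or short. Such sums fill the interval $[r(l_1+m),\,r(L-m)]$ if $l_1-l_0<2m$, and the interval $[(r-1)(l_1+m)+l_0+m,\,r(L-m)]$ otherwise. As $l_0\ge7m$, the intervals for consecutive $r\ge2$ overlap. The first begins below $L+4m<e$, which proves the claim.

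Let $I=\{i_1,\dots,i_r\}$, where $i_1=0$ and $i_{c+1}=i_c+d_c$, and read the index $c$ modulo $r$. Write $X_c=x_{i_c}$, $Y_c=x_{i_c+b}$, and abbreviate $\xi_{i_c}$ to $(u_c,v_c;u_c',v_c')$. Translating the representatives of $0,b,a$ by $i_c$ gives {\em group $c$}, whose three points we label $X_c,Y_c,*_c$. Each entry of $\xi_{i_c}$ is a signed sum of the variables between $*_c$ and $X_c$ or $Y_c$.

All these points are at least $m$ apart, so Lemma~\ref{trace} applies. Only consecutive groups overlap, because $d_c+d_{c+1}\ge L+2m$. Groups $1$ and $2$ are interleaved as follows, and all other consecutive groups follow the first column.
\[
\begin{array}{c|ccc}
&d_1\text{ long}&d_1\text{ short},\ l<l'&d_1\text{ short},\ l>l'\\ \hline
\beta=\tau=0&X_1Y_1X_2{*_1}Y_2{*_2}&X_1Y_1X_2Y_2{*_1}{*_2}&X_1X_2Y_1{*_1}Y_2{*_2}\\
\beta=\nu=0&{*_1}X_1{*_2}Y_1X_2Y_2&{*_1}X_1{*_2}X_2Y_1Y_2&{*_1}{*_2}X_1Y_1X_2Y_2\\
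\tau=\nu=0&Y_1{*_1}Y_2X_1{*_2}X_2&Y_1{*_1}Y_2{*_2}X_1X_2&Y_1Y_2{*_1}X_1{*_2}X_2
\end{array}
\]
We write $\nabla$ for the forward difference, and use the congruence $\binom{q-1-i}{q-1-f}\equiv(-1)^{f-i}\binom fi$ for $0\le i,f<q$.

\medskip
{\bf Case 4.} Assume $\beta=\tau=0$.

{\bf Case 4.1.} Assume that $d_1$ is long or $l<l'$. Use the coordinates $U_c=-v_c'$ and $s_c=v_c=u_c'$. We have $u_c=s_c-U_{c-1}$, except that $u_2=-U_1-U_2$ if $d_1$ is short. Apart from this exception, the coefficient of $s_c^{q-1}$ in $\langle A\rangle$ at group $c$ is
\begin{equation}\label{link}
\sum_{i,j}A_{ij}\binom{q-j}iU_{c-1}^iU_c^{q-1-i}.
\end{equation}
Place $A_{ij}=(i^2-1)(i^2-9)j^2$ everywhere. For $i=q-1-f$, we have $\sum_jj^2\binom{q-j}i=(\nabla^f\theta^2)(1)$. So \eqref{link} equals $-45U_{c-1}^{q-2}U_c$. In the exceptional factor, the coefficient of $s_2^{q-1}U_1^{q-2}U_2$ is $A_{q-2,2}=-60$. The top coefficient is $(-45)^r$ or $-60(-45)^{r-1}$.

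{\bf Case 4.2.} Assume that $d_1$ is short and $l>l'$. Place $1$ everywhere and put $U_c=X_{c+1}$. Since $v_1'=0$, the first factor is $Y_1^{q-1}u_1u_1'^{\,q-2}$. We may remove $Y_1^{q-1}$ and set $Y_1=0$. This factor becomes $(U_0+U_1)U_1^{q-2}$, and the others give \eqref{link} with $A=1$. Only the terms with $i=1$ contribute, so the top coefficient is $(-1)^{r-1}$.

\medskip
{\bf Case 5.} Assume $\beta=\nu=0$. Let $A_{ij}=o(i)\iota(j)$, where $o=\theta^4-\theta^2$ and $\iota=(\theta^2-1)(\theta^2-9)(\theta^2-16)$. Then $\iota(2)=180\ne0$. The number $\nabla^fo(0)$ is $12,36,24$ for $f=2,3,4$, and is $0$ otherwise. Put $U_c=u_{c+1}$.

If the data of group $c$ are $(U_{c-1},s_c;s_c,s_c+U_c)$, call the group {\em ordinary}. The coefficient of $s_c^{q-1}$ in $\langle A\rangle$ at such a group is
\[
\sum_{f=1}^{q-1}\iota(f)\nabla^fo(0)\,U_{c-1}^fU_c^{q-1-f}=12\iota(2)\,U_{c-1}^2U_c^{q-3}.
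\]

{\bf Case 5.1.} Assume that $d_1$ is long or $l>l'$, and place $A$ everywhere. Every group is ordinary, except that $v_1'=U_0+U_1$ if $d_1$ is short. The coefficient of $s_1^{q-1}U_0^2U_1^{q-3}$ is then $A_{2,q-2}=12\iota(2)$. So the top coefficient is $(12\iota(2))^r$.

{\bf Case 5.2.} Assume that $d_1$ is short and $l<l'$. In suitable coordinates, the data of groups $1$ and $2$ are $(U_0,s+x;s,s+y)$ and $(0,y;x,y+U_2)$. The other groups are ordinary. Place $PHQ$ at group $2$ and $A$ elsewhere. Extracting $x^{q-1}$, $s^{q-1}$, $y^{q-1}$ in turn from the first two factors gives
\[
-6\sum_{i,j}A_{ij}\,j\binom{q-1-i}{j-2}\binom{q-2}{j-1}U_0^{q-j}U_2^{j-1}.
\]
The coefficient of $U_0^fU_2^{q-1-f}$ here is $\pm6f^2\iota(f)\nabla^{f+1}o(0)$, which is nonzero exactly when $f=2$. So the top coefficient is nonzero.

\medskip
{\bf Case 6.} Assume $\tau=\nu=0$. If $d_c$ is long, the variables $X_c,Y_{c+1}$ enter group $c$ through $(\bar u_c,\bar u_c')=(Y_{c+1},X_c+Y_{c+1})$. They enter group $c+1$ through $(\bar v_{c+1},\bar v_{c+1}')=(-X_c-Y_{c+1},-X_c)$. The barred forms equal the unbarred ones unless stated otherwise below. The top coefficient of
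\[
\bar u_c^{\,q-j}\,\bar u_c'^{\,i-1}\,\bar v_{c+1}^{\,j'}\,\bar v_{c+1}'^{\,q-1-i'}
\]
in these two variables is $0$ unless $i-j=i'-j'$. When $i=j$ and $i'=j'$, it equals $(-1)^{i-1}\binom{q-1-i'}{i-1}$. This is the $(i,i')$ entry of the operator $\Pi f(\uu,\vv)=f(\vv,\vv-\uu)$ on $M$, which satisfies $\Pi^3=-1$.

Thus, along a chain of long steps containing one diagonal factor, only diagonal entries contribute. In that situation the matrix $A^*=1-(1-\delta)\ell_0$ acts as multiplication by $\delta$.

{\bf Case 6.1.} Assume that $d_1$ is long. Place $A^*$ at one group and $1$ elsewhere. The top coefficient is $\operatorname{tr}(\delta\Pi^r)$, which is $\pm2$ if $3\mid r$ and $\pm1$ otherwise.

{\bf Case 6.2.} Assume that $d_1$ is short. Put $F=\bar u_2\bar u_2'^{\,q-2}-\bar u_2^{\,2}\bar u_2'^{\,q-3}$.

If $l>l'$, the data of groups $1$ and $2$ are
\[
(0,\ \bar v_1-Y_2;\ X_1,\ \bar v_1'-Y_2),\qquad(\bar u_2,\ -X_1-Y_2;\ \bar u_2',\ -X_1).
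\]
Place $PHQ$ and $H$ there. The coefficient of $(X_1Y_2)^{q-1}$ in the product of the leading forms is
\begin{equation}\label{a}
-12\,(\bar v_1\bar v_1'^{\,q-2}-\bar v_1^{\,2}\bar v_1'^{\,q-3})\,F.
\end{equation}

If $l<l'$, the data are
\[
(Y_2,\ \bar v_1;\ X_1+Y_2,\ \bar v_1'),\qquad(\bar u_2+X_1,\ -Y_2;\ \bar u_2'+X_1,\ 0).
\]
By Lemma~\ref{ker}, placing $H$ or $HQ$ at group $2$ restricts the sum \eqref{zero} to $Y_2=0$. We take top coefficients in the remaining $2r-1$ variables. For $r=2$, place $PHQ$ and $H$. With $w=X_1+X_2+Y_1$, the leading form is $\pm6(w-X_1)^2(w-X_2)(X_1X_2w)^{q-2}$. Its top coefficient is $\pm12$, which disposes of $r=2$. For $r\ge3$, place $PPHQ$ and $HQ$. The coefficient of $X_1^{q-1}$ is
\begin{equation}\label{b}
-96\,\bar v_1^{\,2}\bar v_1'^{\,q-3}F
\end{equation}
plus terms with $i\ne j$, which contribute nothing once $1$ is placed at group $3$.

It remains to treat \eqref{a} and \eqref{b}. Let $f=\ee_1-\ee_2$ in the first case and $f=\ee_2$ in the second. For $o\in M$, let $\lambda(o)=o(q-1)-o(q-2)$. If $r\not\equiv1\pmod3$, place $1$ at groups $3,\dots,r$. The top coefficient is a nonzero multiple of $\lambda(\Pi^{r-1}f)$. If $r\equiv1\pmod3$, then $r\ge4$, and we place $A^*$ instead of $1$ at group $r$. This gives a nonzero multiple of $\lambda(\Pi^{r-2}\delta\Pi f)$. Direct substitution shows that
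\[
\bigl(\lambda(\Pi f),\ \lambda(\Pi^2f),\ \lambda(\Pi^2\delta\Pi f)\bigr)=\begin{cases}(2,1,-1)&\text{if }f=\ee_1-\ee_2,\\(-1,-2,-1)&\text{if }f=\ee_2.\end{cases}
\]
Since $\Pi^3=-1$, the top coefficient is always nonzero. Theorem~\ref{main} is proved. \qed

\begin{cor}\label{count}
Let $p\ge7$, $q\ge13$ and $e\ge3$. Conjecture~\ref{C} holds for all but $O(pe)$ of the $\binom{pe-1}2$ pairs $0<b<a<pe$, with an absolute implied constant.
\end{cor}

\begin{proof}
By Theorem~\ref{main}, the counterexamples lie in at most $3\cdot265\,e$ classes modulo $e$. The class $(0,0)$ contains none, by \cite{FHL}. Each other class contains at most $Cp$, by Theorem~\ref{few}.
\end{proof}

\noindent{\bf Remark.} Conjecture~\ref{C} is not settled here when two of $0,a,b$ are within distance $132$ modulo $e$, nor when $p\le5$ or $q\in\{7,11\}$. In those ranges we have only Theorems~\ref{div}, \ref{split} and \ref{few}. The obstacle in the first range is that the words of Lemma~\ref{alg} need room between the three residues.

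\begin{thebibliography}{9}
\bibitem{CH} W.-S. Chou and X. Hou, {\it On a conjecture on permutation polynomials over finite fields}, arXiv:1806.11473.
\bibitem{Dw} B. Dwork, {\it On the rationality of the zeta function of an algebraic variety}, Amer. J. Math. {\bf 82} (1960), 631--648.
\bibitem{FHL} N. Fernando, X. Hou and S. D. Lappano, {\it A new approach to permutation polynomials over finite fields, II}, Finite Fields Appl. {\bf 22} (2013), 122--158; arXiv:1208.2942.
\bibitem{Hou12} X. Hou, {\it A new approach to permutation polynomials over finite fields}, Finite Fields Appl. {\bf 18} (2012), 492--521.
\bibitem{Hou14} X. Hou, {\it Determination of a type of permutation trinomials over finite fields}, Acta Arith. {\bf 166} (2014), 253--278; arXiv:1309.3530.
\end{thebibliography}

\end{document}
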